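\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Reg}{\mathcal{R}}
\newcommand{\Sing}{\mathcal{S}}
\newcommand{\wM}{\widetilde M}

\begin{document}

\title[The phase transition for rank one surfaces]{A direct proof of uniqueness at the phase transition for the geodesic flow of a rank one surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the geodesic flow of a compact rank one surface of nonpositive curvature. By classical work of Pesin and Ruelle, the normalized Liouville measure on the regular set is an ergodic equilibrium state for the geometric potential. Burns, Buzzi, Fisher and Sawyer proved that every other ergodic equilibrium state is supported on the singular set. Their proof rests on the Ledrappier--Young theorem and on the absolute continuity of Pesin stable manifolds. We give a proof that replaces both tools with one differentiation of the Jacobi equation and a count of elements of the fundamental group.
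\end{abstract}

\maketitle

\section{Introduction}

An equilibrium state is an invariant measure that maximizes the sum of its entropy and the average of a given potential. For the geodesic flow of a closed manifold of negative curvature, the potential that records unstable expansion has exactly one equilibrium state, the Liouville measure \cite{BR}. The classical explanation is elementary. The volume of a Bowen ball is comparable to the reciprocal of the expansion along its orbit segment, and a measure that is singular to the volume is concentrated on too few of these balls \cite{Bowen}.

Once the curvature is allowed to vanish, this uniform volume estimate is lost, and uniqueness can be lost with it. On a rank one surface, every measure carried by flat geodesics is an equilibrium state, and such measures produce a phase transition. Burns, Buzzi, Fisher and Sawyer \cite{BBFS} showed that the Liouville measure on the regular set is the only other ergodic equilibrium state. To do so they appealed to the entropy theory of Ledrappier and Young.

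In this paper we show that the elementary explanation still works. A volume estimate is needed only for orbit segments that begin and end in one set of positive measure, and for these it follows from the Jacobi equation. The resulting argument involves no invariant manifolds, conditional measures or symbolic coding.

\section{Precise statement and earlier results}

Let $M$ be a compact connected $C^\infty$ Riemannian surface whose curvature $K$ is nonpositive and not identically zero. Write $\mathcal F=(f^t)$ for the geodesic flow on $T^1M$ and $\gamma_v$ for the geodesic with initial vector $v$. The \emph{singular set} $\Sing$ consists of the vectors $v$ for which $K$ vanishes all along $\gamma_v$. Its complement, the \emph{regular set} $\Reg$, is open, invariant and nonempty. We denote the Liouville measure by $m$ and its normalized restriction to $\Reg$ by $\mu_L$. Rodriguez Hertz, Rodriguez Hertz and Wu \cite{RRW} recently proved that $m(\Sing)=0$, but we will not need this.

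The \emph{geometric potential} is
$$
\varphi^u(v)=-\frac{d}{dt}\Big|_{t=0}\log\big\|df^t|_{E^u_v}\big\|,
$$
where $E^u$ is the line bundle given by the unstable Jacobi fields of Section~\ref{s:jacobi}. The \emph{pressure} $P(\varphi)$ of a continuous function $\varphi$ is the supremum of $h_\mu(\mathcal F)+\int\varphi\,d\mu$ over all invariant Borel probability measures $\mu$. The measures that attain it are the \emph{equilibrium states} for $\varphi$.

As in \cite{BBFS}, we take two classical facts as our starting point.
\begin{itemize}
\item[(A)] The measure $\mu_L$ is ergodic (Pesin \cite{Pesin2}).
\item[(B)] Every invariant probability measure satisfies $h_\mu(\mathcal F)\le-\int\varphi^u\,d\mu$ (Ruelle's inequality \cite{Ruelle}), and equality holds for $\mu=\mu_L$ (Pesin's formula \cite{Pesin1}).
\end{itemize}
Together they say that $P(\varphi^u)=0$ and that $\mu_L$ is an ergodic equilibrium state.

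Suppose for a moment that $\Sing\neq\emptyset$. Burns, Climenhaga, Fisher and Thompson \cite{BCFT} proved that $q\varphi^u$ has a unique equilibrium state when $q<1$. When $q>1$, the equilibrium states are the invariant measures on $\Sing$. The function $q\mapsto P(q\varphi^u)$ has a corner at $q=1$; see \cite{BG}. The following result describes what happens there. We prove it whether or not $\Sing$ is empty.

\begin{theorem}[Burns--Buzzi--Fisher--Sawyer]\label{t:main}
For the geodesic flow of a compact rank one surface of nonpositive curvature, $\mu_L$ is the unique ergodic equilibrium state for $\varphi^u$ that is not supported on $\Sing$.
\end{theorem}

We know of two earlier routes to this theorem. The original one \cite{BBFS} uses \cite[Theorem~A]{LY} to show that an equilibrium state on $\Reg$ has absolutely continuous conditional measures on unstable manifolds. It then identifies the measure with $\mu_L$ by means of the absolute continuity of Pesin stable manifolds. That proof is brief because those two theorems do the work. The second route is implicit in a paper of Lima and Poletti \cite{LP}, who assume a pressure gap but use it only to place the equilibrium states on $\Reg$. They code two such measures by one irreducible countable Markov flow and apply the uniqueness theorem of Buzzi and Sarig \cite{BS}.

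Our proof runs as follows. Let $\mu\ne\mu_L$ be an ergodic measure on $\Reg$. Orbit segments of length $T$ that begin and end in a suitable small set close up into loops. We weight each homotopy class of these loops by the reciprocal of its expansion. The total weight is controlled by the volume of a set of vectors that are atypical for $\mu_L$, so it tends to $0$ (Lemma~\ref{l:volume}). Cutting long orbits into many loops turns this into an exponential gain, which makes Ruelle's inequality strict for $\mu$ (Lemma~\ref{l:count}). Apart from (A) and (B), the only result about entropy that we quote is Katok's formula by covering numbers, a consequence of the Shannon--McMillan--Breiman theorem.

Several of the ideas are borrowed. The overall plan is Bowen's \cite{Bowen}, with the volume lemma of \cite{BR} supplying the Gibbs property; see also \cite[Chapter~7]{PPS}. Controlling distortion on segments whose initial and terminal pieces are all hyperbolic, as measured by the smaller of the two horocyclic curvatures, comes from \cite{BCFT}. Differentiating the Jacobi equation across a family of geodesics is a standard device in the regularity theory of horocycles; see \cite{GW}. Bounding entropy by counting in the universal cover goes back to Manning \cite{Manning}. Lemma~\ref{l:count} is a counterpart of the principle that, on a countable Markov shift, a potential with an equilibrium state is recurrent; compare \cite{BS}. What we add is the observation that these ideas can be combined on a single set of positive measure, with no pressure gap, specification property or Markov structure.

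\section{Jacobi fields and the derivative of the exponential map}\label{s:jacobi}

The background for this section can be found in \cite{Eberlein}. We identify orthogonal Jacobi fields along $\gamma_v$ with solutions of the scalar equation $j''+K(\gamma_v(t))j=0$. The \emph{unstable} solution $U_v$ is the unique positive nondecreasing solution on $\mathbb R$ with $U_v(0)=1$. The function $u(v)=U_v'(0)\ge0$ is continuous on $T^1M$, and
$$
U_v(t)=\exp\int_0^t u(f^sv)\,ds .
$$
The Jacobi equation shows that $u=0$ on $\Sing$, and that $u(v)>0$ if $K(\gamma_v(0))<0$. The line $E^u_v$ corresponds to the initial data $(1,u(v))$. In the Sasaki metric we therefore have
$\|df^t|_{E^u_v}\|=U_v(t)\sqrt{1+u(f^tv)^2}\big/\sqrt{1+u(v)^2}$.
It follows that every invariant probability measure $\mu$ satisfies
\begin{equation}\label{e:chi}
-\int\varphi^u\,d\mu=\int u\,d\mu=:\chi(\mu).
\end{equation}

The solution with $J_v(0)=0$ and $J_v'(0)=1$ is
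\begin{equation}\label{e:J}
J_v(t)=U_v(t)\int_0^tU_v(s)^{-2}\,ds .
\end{equation}
Since $U_v$ is nondecreasing, this formula gives, for $0<s\le r$,
\begin{equation}\label{e:compare}
\frac{J_v(s)}{J_v(r)}\le\frac{U_v(s)}{U_v(r)}
\qquad\text{and}\qquad
0<\frac{J_v'(r)}{J_v(r)}\le u(f^rv)+\frac1r .
\end{equation}

We now pass to the universal cover $\wM$, keeping the same notation for lifted objects. If the geodesic segment from $x$ to $y$ has initial vector $v$ and length $r>0$, put $J(x,y)=J_v(r)$. In polar coordinates centered at $x$, the metric is $dr^2+J^2d\theta^2$ and the area element is $dy=J(x,y)\,dr\,d\theta$. We have $J(x,y)=J(y,x)$, because these two numbers are the values at the two ends of the segment of the Wronskian of the solutions that vanish at $x$ and at $y$.

\begin{lemma}\label{l:gradient}
There is a constant $L$ such that, if the segment from $x$ to $y$ has initial vector $v$ and length $r\ge1$, then
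$$
\|\nabla_y\log J(x,y)\|\le L+L\int_0^r s\,\frac{U_v(r-s)}{U_v(r)}\,ds .
$$
\end{lemma}

\begin{proof}
Take $L=1+\max u+\max\|\nabla K\|$ and use polar coordinates centered at $x$, with subscripts denoting partial derivatives. By \eqref{e:compare}, the radial derivative $(\log J)_r$ lies between $0$ and $L$. Differentiating $J_{rr}+KJ=0$ with respect to $\theta$ gives
$$
\big(J^2(\log J)_{\theta r}\big)_r=(JJ_{\theta r}-J_rJ_\theta)_r=-K_\theta J^2 ,
\qquad\text{where } |K_\theta|\le LJ .
$$
The initial conditions for $J$ do not depend on $\theta$, so $JJ_{\theta r}-J_rJ_\theta$ and $(\log J)_\theta$ both tend to $0$ as $r\to0$. Since $J$ increases with $r$, two integrations yield
$$
|(\log J)_{\theta r}|\le \frac{L}{J(r)^2}\int_0^rJ^3\le L\int_0^rJ,
\qquad
|(\log J)_\theta|\le L\int_0^r s\,J(r-s)\,ds .
$$
The angular component of the gradient is $(\log J)_\theta/J(r)$, so the lemma follows from the first inequality in \eqref{e:compare}.
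\end{proof}

We also need a familiar consequence of convexity.

\begin{lemma}\label{l:convex}
For each $\rho>0$ there is $\delta>0$ with the following property. If $\gamma\colon[0,T]\to\wM$ and $\sigma\colon[0,r]\to\wM$ are unit speed geodesics, $T\ge1$, and their corresponding endpoints are within $\delta$, then $\dot\gamma(sT)$ and $\dot\sigma(sr)$ are within $\rho$ for all $s\in[0,1]$.
\end{lemma}

\begin{proof}
The function $s\mapsto d(\gamma(sT),\sigma(sr))$ is convex, so it is at most $\delta$ on $[0,1]$. Apply this at $s$ and at a parameter $s'$ with $|s-s'|T=1/2$. The claim follows because, $M$ being compact, the direction from one point of $\wM$ to another is uniformly continuous on pairs whose distance lies in $[1/4,1]$.
\end{proof}

\section{Proof of Theorem \ref{t:main}}

Let $\Gamma$ be the group of deck transformations of $\wM$. Call an open ball $B\subset\wM$ \emph{small} if its translates under $\Gamma$ are pairwise disjoint. We then regard $T^1B$ as a subset of $T^1M$ as well, and lift the geodesic of any $v\in T^1B$ so that it starts in $B$.

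Given a Borel set $A\subset T^1B$ and $v\in A\cap f^{-T}A$, let $g_T(v)$ be the element $g\in\Gamma$ for which $\gamma_v(T)\in gB$. Let $\Gamma_T$ be the finite set of elements obtained in this way, and put
$$
z_T(g)=\sup\Big\{\frac1{U_v(T)} : v\in A\cap f^{-T}A,\ g_T(v)=g\Big\},
\qquad
Z_T(A)=\sum_{g\in\Gamma_T}z_T(g).
$$

\begin{lemma}\label{l:volume}
Let $\mu\ne\mu_L$ be an ergodic probability measure with $\mu(\Reg)=1$. Then there are a small ball $B$ and a Borel set $A\subset T^1B$ such that $\mu(A)>0$ and $Z_T(A)\to0$ as $T\to\infty$.
\end{lemma}

\begin{proof}
\emph{A test function.}
The open set $\Omega$ of vectors based where $K<0$ has positive $\mu$-measure, since $\Reg=\bigcup_{t\in\mathbb Q}f^t\Omega$. By (A), $\mu$ and $\mu_L$ are distinct ergodic measures, so they are mutually singular. Hence there is a compact $Q\subset\Omega$ with $\mu(Q)>0=\mu_L(Q)$. Let $\psi$ be a small positive multiple of a continuous bump function that equals $1$ on $Q$ and is supported in a small compact neighborhood of $Q$ inside $\Omega$. We can arrange that
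\begin{equation}\label{e:psi}
0\le\psi(v)\le\min\{u(v),u(-v)\}
\quad\text{and}\quad
\int\psi\,d\mu_L<\alpha<\beta<\int\psi\,d\mu
\end{equation}
for all $v$ and for some constants $\alpha,\beta>0$.

\smallskip
\emph{The set $A$.}
By Birkhoff's theorem there is $c>0$ such that the closed set $A_0$ of vectors $v$ with
\begin{equation}\label{e:A}
\int_0^s\psi(f^{\pm t}v)\,dt\ge\beta s-c\qquad\text{for all $s\ge0$ and both signs}
\end{equation}
has positive $\mu$-measure. Choose $\rho$ so that $\psi$ differs by at most $\beta-\alpha$ on vectors within $\rho$ of each other, and let $\delta$ be given by Lemma~\ref{l:convex}. Choose a small ball $B$ of diameter at most $\min\{\delta,1/2\}$ for which $A=A_0\cap T^1B$ has positive $\mu$-measure.

Let $T\ge2$, $v\in A\cap f^{-T}A$ and $g=g_T(v)$. Take any $x\in B$ and $y\in gB$, and let $w$ and $r$ be the initial vector and length of the segment from $x$ to $y$. Then $|r-T|\le1$, and $\psi(f^{tr/T}w)\ge\psi(f^tv)-(\beta-\alpha)$ for $0\le t\le T$. Apply \eqref{e:A} forwards at $v$ and backwards at $f^Tv$, and rescale time by the factor $r/T\le2$. We obtain
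\begin{equation}\label{e:good}
\int_0^s\psi(f^tw)\,dt\ge\alpha s-2c,
\qquad
\int_{r-s}^r\psi(f^tw)\,dt\ge\alpha s-2c
\qquad(0\le s\le r).
\end{equation}

\smallskip
\emph{Distortion.}
By \eqref{e:psi} and the second inequality in \eqref{e:good}, we have $U_w(r-s)/U_w(r)\le e^{2c-\alpha s}$. By \eqref{e:psi} and the first inequality, the same holds for the reversed segment. Since $J$ is symmetric, Lemma~\ref{l:gradient} bounds both $\|\nabla_y\log J\|$ and $\|\nabla_x\log J\|$ by $L+Le^{2c}/\alpha^2$ throughout $B\times gB$. This set is convex and contains $(\gamma_v(0),\gamma_v(T))$, so $J(x,y)/J_v(T)$ is bounded by a constant. Moreover $U_v(s)\ge e^{\beta s-c}$ for $s\ge0$, so \eqref{e:J} gives $J_v(T)/U_v(T)\le e^{2c}/(2\beta)$. Thus there is a constant $C$, independent of $T\ge2$, such that
\begin{equation}\label{e:weight}
z_T(g)\le\frac{C}{J(x,y)}\qquad\text{for all $g\in\Gamma_T$, $x\in B$ and $y\in gB$.}
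\end{equation}

\smallskip
\emph{Volume.}
In terms of $(w,r)$, the measure $dx\,dy/J(x,y)$ is $dx\,d\theta\,dr=dm(w)\,dr$. By \eqref{e:good}, every pair $(x,y)$ occurring in \eqref{e:weight} has its vector $w$ in the set
$$
E_r=\Big\{w\in T^1M:\int_0^r\psi(f^tw)\,dt\ge\alpha r-2c\Big\}.
$$
The balls $gB$ are disjoint, so integrating \eqref{e:weight} and summing over $g$ gives
$$
\operatorname{area}(B)^2\,Z_T(A)\le C\sum_{g\in\Gamma_T}\int_B\int_{gB}\frac{dy\,dx}{J(x,y)}\le C\int_{T-1}^{T+1}m(E_r)\,dr .
$$
The time averages of $\psi$ vanish on $\Sing$. By (A), they converge to $\int\psi\,d\mu_L<\alpha$ at $m$-almost every point of $\Reg$. Hence $m(E_r)\to0$ as $r\to\infty$, and so $Z_T(A)\to0$.
\end{proof}

The second lemma uses two standard facts from ergodic theory. First, if $\mu$ is ergodic for a flow, then it is ergodic for the time $\tau$ map for all but countably many $\tau$ \cite{PS}. The second is Katok's formula \cite[Theorem~1.1]{Katok}. Let $\mu$ be an ergodic probability measure for a homeomorphism $F$ of a compact metric space, and fix $b\in(0,1)$. Let $N(n,\rho)$ be the least number of Bowen balls $\{w:d(F^jv,F^jw)\le\rho\text{ for }0\le j<n\}$ whose union has measure at least $b$. Then
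$$
h_\mu(F)=\lim_{\rho\to0}\,\liminf_{n\to\infty}\frac1n\log N(n,\rho).
$$

\begin{lemma}\label{l:count}
Let $\mu$ be an ergodic probability measure, $B$ a small ball, and $A\subset T^1B$ a Borel set with $\mu(A)>0$. If $Z_T(A)\to0$ as $T\to\infty$, then $h_\mu(\mathcal F)<\chi(\mu)$.
\end{lemma}

\begin{proof}
Write $a=\mu(A)$ and $\chi=\chi(\mu)$. Choose $\tau\ge1$ such that $F=f^\tau$ is ergodic for $\mu$ and $Z_T(A)\le e^{-6/a}$ for all $T\ge\tau$. Let $Y_n$ be the set of $v\in A\cap F^{-n}A$ such that
$$
\#\{1\le j\le n:F^jv\in A\}\ge an/2
\qquad\text{and}\qquad
U_v(n\tau)\le e^{n(\tau\chi+1)}.
$$
By the ergodic theorem, these two conditions fail on a set whose measure tends to~$0$, while the Ces\`aro averages of $\mu(A\cap F^{-n}A)$ tend to $a^2$. Hence $\mu(Y_n)\ge a^2/2$ for infinitely many $n$.

For $v\in Y_n$, let $0=n_0<n_1<\dots<n_k=n$ be the times $j\in\{0,\dots,n\}$ at which $F^jv\in A$. Put $T_i=(n_i-n_{i-1})\tau$ and $g^{(i)}=g_{T_i}(F^{n_{i-1}}v)$. Call the list $(T_i,g^{(i)})_{1\le i\le k}$ the \emph{itinerary} of $v$. It determines $g_{n\tau}(v)=g^{(1)}\cdots g^{(k)}$. Since $U$ is multiplicative along orbits, the \emph{weight} of the itinerary satisfies
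$$
\prod_{i=1}^kz_{T_i}(g^{(i)})\ge\frac1{U_v(n\tau)}\ge e^{-n(\tau\chi+1)}.
$$
On the other hand, the itineraries with given times $T_1,\dots,T_k$ have total weight at most $\prod_iZ_{T_i}(A)\le e^{-6k/a}\le e^{-3n}$. There are at most $2^n\le e^n$ choices of times. The number of itineraries is therefore at most $e^{n}e^{-3n}e^{n(\tau\chi+1)}=e^{n(\tau\chi-1)}$.

Now fix $\rho>0$, take $\delta$ from Lemma~\ref{l:convex}, and cut $B$ into finitely many pieces, say $\ell$, of diameter at most $\delta$. Sort the vectors $v\in Y_n$ by their itinerary and by the pieces in which $v$ and $F^nv$ are based. Two vectors in the same class have lifted geodesics that are within $\delta$ at times $0$ and $n\tau$, so their orbits stay within $\rho$ in between. Thus $Y_n$ is covered by at most $\ell^2e^{n(\tau\chi-1)}$ Bowen balls, where $\ell$ does not depend on $n$. Katok's formula with $b=a^2/2$ gives
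$\tau h_\mu(\mathcal F)=h_\mu(F)\le\tau\chi-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
By (A) and (B), we have $P(\varphi^u)=0$, and $\mu_L$ is an ergodic equilibrium state with $\mu_L(\Sing)=0$. Let $\mu$ be any other ergodic probability measure that is not supported on $\Sing$. Then $\mu(\Reg)=1$, since $\Reg$ is invariant. Lemmas~\ref{l:volume} and~\ref{l:count} together with \eqref{e:chi} give
$$
h_\mu(\mathcal F)+\int\varphi^u\,d\mu=h_\mu(\mathcal F)-\chi(\mu)<0=P(\varphi^u),
$$
so $\mu$ is not an equilibrium state.
\end{proof}

\end{document}
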